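\documentclass[lettersize,onecolumn]{IEEEtran}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Span}{Span}

\title{A short proof of the equations for diagonal transversal gates of CSS codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Camps-Moreno, L\'opez, Matthews, Rengaswamy, and San-Jos\'e that describes the diagonal transversal gates fixing a CSS code by linear equations in componentwise products of basis vectors. The proof rests on one observation: the vectors $\one-2w$ and the vectors $2w$ generate the same ring. This gives both inclusions at once, with no induction on the level and no inclusion-exclusion formula. As a consequence, we also obtain the equations for logical identities and for gates acting on several code blocks, the latter without passing to a larger code.
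\end{abstract}

\section{Introduction}

A transversal gate does not spread errors inside a code block, which makes it a basic tool of fault-tolerant quantum computing. No error-detecting code has a universal set of such gates \cite{EK}, so one would like to know exactly which ones a given code admits. For CSS codes \cite{CS,Steane} and diagonal gates, the answer depends on divisibility properties of the underlying classical codes, as the study of triorthogonal codes \cite{BH} and CSS-T codes \cite{RCNP} shows.

Camps-Moreno, L\'opez, Matthews, Rengaswamy, and San-Jos\'e \cite[Theorem III.2]{CLMRS} gave explicit equations for all the diagonal transversal gates that fix a CSS code and whose phases are $2^\ell$-th roots of unity. Their proof treats the two inclusions separately. One is an induction on the number of factors in a product of codewords. The other expands binary sums by inclusion-exclusion, as a double sum over subsets of two bases.

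Other routes to these or equivalent conditions are known. Webster, Quintavalle, and Bartlett \cite[Proposition B.3]{WQB} test whether the commutator of the gate with each $X$-check is a logical identity, and they compute the logical identities from sums of at most $\ell$ basis vectors using \cite[Proposition E.13]{WBB}. Haruna \cite[Section III]{Haruna} iterates the commutator down the levels of the Clifford hierarchy, using a characterization of logical identities by commutation with logical Pauli operators. Reddy and Kashyap \cite{RK} prescribe the logical action and argue by inclusion-exclusion and induction. More general diagonal circuits are treated by Bauer \cite{Bauer} through higher-order functions, and by Ehara and Haruna \cite{EH} through iterated differences and a normal form for phase functions.

In this paper, we prove the theorem of \cite{CLMRS} directly from the definition of a CSS code. Adding a check $v$ to a binary word $x$ changes it, as an integer vector, by the componentwise product of $v$ with the sign vector $\one-2x$. Hence, all we need is the span of the sign vectors of the codewords. These vectors are closed under multiplication, so their span is a ring, and replacing its generators $\one-2w$ by $2w$ produces the equations. The powers of $2$ and the products of basis vectors appear simply as the monomials in the new generators.

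The ingredients are classical. The substitution $x\mapsto 1-2x$ underlies the inclusion-exclusion formula used in \cite{BH}. Replacing group elements $g$ by $1-g$ is the usual passage to the augmentation ideal of a group ring \cite{Passi}. Divisibility conditions on products of spanning vectors go back to Ward \cite{Ward}. The closest formulation to ours is that of \cite{Haruna}, where the equations are written as the product of the $X$-checks with a module $S_\ell$ built level by level. Our contribution is to recognize this module as the ring spanned by the sign vectors, which makes the recursion and the expansions unnecessary. To our knowledge, the theorem has not been proved in this way before.

The paper is organized as follows. We fix the notation below. Section~\ref{sec:css} recalls when a diagonal operator fixes a CSS code. Section~\ref{sec:main} proves the theorem and derives the equations for logical identities. Section~\ref{sec:blocks} applies the argument to several code blocks, and Section~\ref{sec:conclusion} gives a summary.

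\medskip

\paragraph*{Notation} Let $N=2^\ell$ with $\ell\geq1$, and let $\omega=e^{2\pi\mathrm{i}/N}$. The set $\Z_N^n$ is a commutative ring under $+$ and the componentwise product $\star$, with identity $\one=(1,\ldots,1)$. Subrings always contain $\one$. We view binary vectors as elements of $\Z_N^n$ with entries $0$ and $1$. Addition in $\F_2^n$ is written $\oplus$, while $+$ and $-$ are taken in $\Z_N^n$. (This is the opposite of the convention in \cite{CLMRS}.)

For sets $A,B\subseteq\Z_N^n$, let $A\star B=\{a\star b: a\in A,\ b\in B\}$. Let $A^{(i)}$ be the set of products of $i$ distinct elements of $A$, with $A^{(0)}=\{\one\}$. We write $\Span A$ for the span over $\Z_N$, and $\Z_N[A]$ for the subring generated by $A$, i.e., the span of all finite products of elements of $A$, including the empty product. Finally, $A^{\perp_N}=\{b\in\Z_N^n: b\cdot a=0\text{ for all }a\in A\}$. By linearity, $(B\star A)^{\perp_N}$ depends on $A$ only through $\Span A$.

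\section{Diagonal operators on CSS codes}\label{sec:css}

The Pauli operators act on the basis $\{|x\rangle: x\in\F_2^n\}$ of $(\mathbb{C}^2)^{\otimes n}$ by $X(v)|x\rangle=|x\oplus v\rangle$ and $Z(u)|x\rangle=(-1)^{u\cdot x}|x\rangle$.

\begin{definition}
Given linear codes $C_2\subseteq C_1\subseteq\F_2^n$, the CSS code $Q=Q(C_1,C_2)$ is the space of vectors fixed by $X(v)$ for all $v\in C_2$ and by $Z(u)$ for all $u$ in the binary dual $C_1^\perp$.
\end{definition}

The following criterion is standard; see, for example, \cite{WQB} and \cite[Lemma 1]{EH}. We include its proof.

\begin{lemma}\label{lem.diag}
Let $\beta_2$ be a basis of $C_2$. For $f:\F_2^n\to\Z_N$, define $D_f|x\rangle=\omega^{f(x)}|x\rangle$.
\begin{enumerate}
\item $D_fQ=Q$ if and only if $f(x\oplus v)=f(x)$ for all $x\in C_1$ and $v\in\beta_2$.
\item $D_f$ is the identity on $Q$ if and only if $f$ vanishes on $C_1$.
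\end{enumerate}
\end{lemma}

\begin{proof}
A vector $\sum_x\psi(x)|x\rangle$ lies in $Q$ exactly when $\psi$ is supported on $C_1$ and $\psi(x\oplus v)=\psi(x)$ for all $x\in C_1$ and $v\in\beta_2$. The invertible operator $D_f$ multiplies $\psi$ by $\omega^f$, so both conditions are sufficient. For necessity, apply $D_f$ to $\sum_{x\in C_1}|x\rangle\in Q$.
\end{proof}

\section{Equations for diagonal transversal operators}\label{sec:main}

For $b\in\Z_N^n$, let $U(b)=\bigotimes_{j=1}^n\mathrm{diag}(1,\omega^{b_j})$, so that $U(b)|x\rangle=\omega^{b\cdot x}|x\rangle$.

\begin{definition}
For a CSS code $Q$, let $H_N=\{b\in\Z_N^n: U(b)Q=Q\}$, and let $Id_N$ be the set of $b$ such that $U(b)$ is the identity on $Q$.
\end{definition}

The \emph{sign vector} of $x\in\F_2^n$ is $\sigma(x)=((-1)^{x_1},\ldots,(-1)^{x_n})=\one-2x$. For binary $x$ and $v$, we have
\begin{equation}\label{eq.sign}
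\sigma(x\oplus v)=\sigma(x)\star\sigma(v)\qquad\text{and}\qquad (x\oplus v)-x=v\star\sigma(x).
\end{equation}
The second identity says that flipping a bit adds $1$ to it if it was $0$, and subtracts $1$ if it was $1$.

\begin{theorem}[{\cite[Theorem III.2]{CLMRS}}]\label{thm.main}
Let $\beta_2\subseteq\beta_1$ be bases of the linear codes $C_2\subseteq C_1\subseteq\F_2^n$, and let $N=2^\ell$. For $Q=Q(C_1,C_2)$, we have
$$H_N=\left(\beta_2\star\bigcup_{i=0}^{\ell-1}2^i\beta_1^{(i)}\right)^{\perp_N}.$$
\end{theorem}

\begin{proof}
By Lemma~\ref{lem.diag}, $b\in H_N$ if and only if $b\cdot((x\oplus v)-x)=0$ for all $x\in C_1$ and $v\in\beta_2$. By \eqref{eq.sign}, this means that $H_N=(\beta_2\star\sigma(C_1))^{\perp_N}$. It is therefore enough to check that
\begin{equation}\label{eq.ring}
\Span\sigma(C_1)\;=\;\Z_N[\,\one-2w: w\in\beta_1]\;=\;\Z_N[\,2w: w\in\beta_1]\;=\;\Span\bigcup_{i=0}^{\ell-1}2^i\beta_1^{(i)}.
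\end{equation}
The first equality holds because $\sigma$ turns binary sums into products, so $\sigma(C_1)$ is the set of all products of the vectors $\sigma(w)=\one-2w$ with $w\in\beta_1$. The second holds because a subring contains $\one-2w$ if and only if it contains $2w$. For the third, the products of the generators $2w$ are the vectors $2^iw_1\star\cdots\star w_i$ with $w_1,\ldots,w_i\in\beta_1$. They vanish for $i\geq\ell$, and those with a repeated factor are redundant, since $(2w)\star(2w)=2(2w)$.
\end{proof}

\begin{example}
For the $[[4,2,2]]$ code, take $\beta_2=\{\one\}$ and $\beta_1=\{\one,(0,0,1,1),(0,1,0,1)\}$. The sign vectors of $C_1$ are
$$\pm(1,1,1,1),\quad \pm(1,1,-1,-1),\quad \pm(1,-1,1,-1),\quad \pm(1,-1,-1,1).$$
By \eqref{eq.ring}, they have the same span as $(1,1,1,1)$, $(0,0,2,2)$, $(0,2,0,2)$, and $(0,0,0,4)$. For $N=4$, the group $H_4$ is thus defined by $b_1+b_2+b_3+b_4=2(b_3+b_4)=2(b_2+b_4)=0$. The solution $b=(1,-1,-1,1)$ is the gate $S\otimes S^\dagger\otimes S^\dagger\otimes S$.
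\end{example}

\begin{remark}
The proof uses less than the statement assumes.
\begin{enumerate}
\item The sets $\beta_1$ and $\beta_2$ may be any spanning sets, nested or not. Taking $\beta_j=C_j$ gives the equations in terms of arbitrary codewords, as in \cite{Haruna}.
\item The hypothesis $N=2^\ell$ is only used to discard the terms with $i\geq\ell$. For any other $N\geq2$, the theorem holds with the union taken over all $i\geq0$.
\item A CSS code whose stabilizers carry signs has the form $Z(y_x)X(y_z)Q$. Conjugating $U(b)$ by $Z(y_x)X(y_z)$ gives the phase function $b\cdot(x\oplus y_z)$. This replaces $\sigma(C_1)$ by $\sigma(y_z)\star\sigma(C_1)$ in the proof, so each defining vector is multiplied by $\sigma(y_z)$, in agreement with \cite[Section II]{CLMRS}.
\end{enumerate}
\end{remark}

The proof of the main theorem is complete, and the rest of the paper draws consequences from \eqref{eq.ring}. The first is the description of $Id_N$ in \cite[Proposition III.17]{CLMRS}. For $b=\one$, it is the binary case of Ward's divisibility criterion \cite{Ward}.

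\begin{corollary}\label{coro.id}
In the setting of Theorem~\ref{thm.main}, the span over $\Z_N$ of the codewords of $C_1$ is
\begin{equation}\label{eq.lift}
\Span C_1=\Span\bigcup_{i=0}^{\ell-1}2^i\beta_1^{(i+1)}.
\end{equation}
Consequently, $Id_N=\left(\bigcup_{i=0}^{\ell-1}2^i\beta_1^{(i+1)}\right)^{\perp_N}$.
\end{corollary}

\begin{proof}
Every codeword is reached from $0$ by adding basis vectors one at a time. Hence, $\Span C_1$ is spanned by the differences $(x\oplus w)-x=w\star\sigma(x)$ with $x\in C_1$ and $w\in\beta_1$. By \eqref{eq.ring}, it is also spanned by the vectors $2^iw\star p$ with $w\in\beta_1$, $p\in\beta_1^{(i)}$, and $0\leq i<\ell$. Those in which $w$ is not one of the factors of $p$ form the set $2^i\beta_1^{(i+1)}$. Each of the others equals $2^ip\in 2\cdot2^{i-1}\beta_1^{(i)}$ and is redundant. This proves \eqref{eq.lift}, and $Id_N=C_1^{\perp_N}$ by Lemma~\ref{lem.diag}.
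\end{proof}

\section{Gates on several code blocks}\label{sec:blocks}

For $1\leq\alpha\leq t$, let $Q_\alpha=Q(C_{1,\alpha},C_{2,\alpha})$ be a CSS code of length $n$, with bases $\beta_{2,\alpha}\subseteq\beta_{1,\alpha}$. For $b\in\Z_N^n$, consider the gate
$$U_t(b)|x^{(1)}\rangle\cdots|x^{(t)}\rangle=\omega^{b\cdot(x^{(1)}\star\cdots\star x^{(t)})}|x^{(1)}\rangle\cdots|x^{(t)}\rangle.$$
For $b=\one$, this is the transversal $CCZ$ gate when $(t,N)=(3,2)$, and the transversal controlled-$S$ gate when $(t,N)=(2,4)$.

\begin{definition}
Let $H_N(Q_1,\ldots,Q_t)$ be the set of $b$ such that $U_t(b)$ maps $Q_1\otimes\cdots\otimes Q_t$ onto itself, and let $Id_N(Q_1,\ldots,Q_t)$ be the set of $b$ such that it is the identity there. For $s\geq0$, put
$$\mathcal{P}'_s=\bigcup_{i_1+\cdots+i_t=s}\ \mathop{\bigstar}_{\gamma=1}^{t}\beta_{1,\gamma}^{(i_\gamma+1)},\qquad
\mathcal{P}_s=\bigcup_{\alpha=1}^t\ \bigcup_{i_1+\cdots+i_t=s}\beta_{2,\alpha}\star\beta_{1,\alpha}^{(i_\alpha)}\star\mathop{\bigstar}_{\gamma\neq\alpha}\beta_{1,\gamma}^{(i_\gamma+1)},$$
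where $i_1,\ldots,i_t$ are nonnegative integers.
\end{definition}

In \cite{CLMRS}, the next result is proved by embedding the blocks in a code of length $(2^t-1)n$, following \cite{WQB}, and raising the modulus to $2^{\ell+t-1}$. Here we only need to multiply the spanning sets already found.

\begin{theorem}[{\cite[Theorem IV.3]{CLMRS}}]\label{thm.multi}
For $N=2^\ell$, we have
$$H_N(Q_1,\ldots,Q_t)=\left(\bigcup_{s=0}^{\ell-1}2^s\mathcal{P}_s\right)^{\perp_N}\quad\text{and}\quad Id_N(Q_1,\ldots,Q_t)=\left(\bigcup_{s=0}^{\ell-1}2^s\mathcal{P}'_s\right)^{\perp_N}.$$
\end{theorem}

\begin{proof}
The tensor product is the CSS code of the pair $\prod_\alpha C_{2,\alpha}\subseteq\prod_\alpha C_{1,\alpha}$. We apply Lemma~\ref{lem.diag} to it, with $f=b\cdot(x^{(1)}\star\cdots\star x^{(t)})$. By \eqref{eq.sign}, adding $v\in\beta_{2,\alpha}$ to $x^{(\alpha)}$ changes $f$ by $b\cdot\left(v\star\sigma(x^{(\alpha)})\star\mathop{\bigstar}_{\gamma\neq\alpha}x^{(\gamma)}\right)$. Thus,
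$$H_N(Q_1,\ldots,Q_t)=\bigcap_{\alpha=1}^t\left(\beta_{2,\alpha}\star\sigma(C_{1,\alpha})\star\mathop{\bigstar}_{\gamma\neq\alpha}C_{1,\gamma}\right)^{\perp_N},\qquad Id_N(Q_1,\ldots,Q_t)=\left(\mathop{\bigstar}_{\gamma=1}^tC_{1,\gamma}\right)^{\perp_N}.$$
Each factor may be replaced by any set with the same span. Use \eqref{eq.ring} for $\sigma(C_{1,\alpha})$ and \eqref{eq.lift} for each $C_{1,\gamma}$, and group the resulting products by the total exponent $s=i_1+\cdots+i_t$ of $2$. This gives the sets $2^s\mathcal{P}_s$ and $2^s\mathcal{P}'_s$, whose elements vanish for $s\geq\ell$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We showed that the equations of \cite{CLMRS} for diagonal transversal gates come from a change of generators in the ring spanned by the sign vectors of $C_1$. The same computation gives the logical identities and the gates on several blocks. The applications of these equations in \cite{CLMRS}, such as those to monomial codes, are unchanged. The argument is specific to binary codes, where the lift $x\in\{0,1\}$ is an affine function of the character $(-1)^x$. It would be interesting to find an equally direct argument for codes over $\F_p$ with $p$ odd.

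\end{document}
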